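\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\core}{\operatorname{core}}
\newcommand{\move}{\operatorname{move}}
\newcommand{\supp}{\operatorname{supp}}

\title{Optimal Translations from B\"uchi and Streett Automata\\ to Deterministic Parity Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a translation of nondeterministic Streett automata into deterministic parity automata. For every satisfiable Streett condition on transitions and every number of states, its worst case cannot be improved by a single state or priority. For $n$ states and $k$ pairs the optimum lies between $n!\,(nk)!$ and $60\,n!\,(nk)!$. With acceptance on states, as in Piterman's theorems, the translation has at most $60\,n!\,((n-1)k)!$ states, which is optimal up to a factor that depends only on $k$. In that model we also find the exact number of priorities for $k<n/2$, and the exact numbers of states and priorities for B\"uchi automata.
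\end{abstract}

\section{Introduction}

An automaton that monitors a game has to follow the play without guessing its future. On finite words the price of removing guesses is known to the last state: it is $2^n$. On infinite words the price depends on the acceptance conditions of both automata. The most useful target is the parity condition, which is its own dual and has memoryless strategies.

Safra gave the first singly exponential constructions for B\"uchi and Streett automata \cite{Saf88,Saf92}. They produce Rabin automata. Piterman \cite{Pit07} modified both to produce parity automata. For a B\"uchi automaton with $n$ states he obtains $2n^nn!$ states and $2n$ priorities. For a Streett automaton with $n$ states and $k$ pairs he obtains
\[ 2n^n(k+1)^{n(k+1)}(n(k+1))! \]
states and $2n(k+1)$ priorities. He points out the distance to the known lower bounds, and asks in both cases whether so many priorities are needed.

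The B\"uchi bound was later sharpened by Liu and Wang \cite{LW09} and by Schewe \cite{Sch09}, who reached $O(n!^2)$. Tight bounds were obtained with acceptance on transitions. Colcombet and Zdanowski \cite{CZ09} found the exact cost of going from B\"uchi to Rabin automata. Schewe and Varghese \cite{SV14} determinize parity automata into parity automata within a factor $1.5$ of the optimum. For B\"uchi automata their bound is $\Theta(n!(n-1)!)$, with acceptance on transitions in both automata.

Less is known about Streett automata. Building on Cai and Zhang \cite{CZ12}, Tian, Wang, and Duan \cite{TWD20} obtain, for $k=O(n)$, a parity automaton with
\[ 3\,n!\,k^{nk}\,(n(k+1)-1)! \]
states and $2n(k+1)$ priorities on its transitions. Their lower bound $2^{\Omega(nk\log nk)}$ leaves the constant in the exponent open.

In this paper we give a construction that is exactly optimal, separately for every satisfiable Streett condition on transitions (Theorem~\ref{thm:exact}). Our parity automata always carry their priorities on states. For $k$ pairs the optimum is $2nk+1$ priorities and an explicit number $P(n,k)$ of states (Theorem~\ref{thm:pnk}). For all $n$ and $k$,
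\[ n!\,(nk)!\ \le\ P(n,k)\ \le\ 60\,n!\,(nk)!. \]

We then turn to Piterman's model, in which the given automaton has acceptance on states. Here the construction has at most $60\,n!\,((n-1)k)!$ states. Compared with \cite{TWD20}, the factor $k^{nk}$ disappears and the factorial is smaller. For $n>3k$ we prove a lower bound that differs from this by a factor $O((3k)^{2k})$, so the order of growth is settled for every fixed $k$ (Theorem~\ref{thm:states}). For $2\le k<n/2$ the number of priorities needed is exactly $2nk-2\lceil 3k/2\rceil+1$ (Theorem~\ref{thm:index}). For B\"uchi automata the construction is again exactly optimal, with $2n-1$ priorities and $(3e^{3/2}+o(1))(n-1)!^2$ states (Theorem~\ref{thm:buchi}).

Several ingredients come from earlier work. We keep an ordered tuple of sets in which the leftmost copy of a state wins, as in \cite{MS95,LP19}. We use the breakpoints of Miyano and Hayashi \cite{MH84} and Zielonka's alternation of maximal accepting and rejecting sets \cite{Zie98}. Our records and their projections are organized like the layered automata of Casares, L\"oding, and Walukiewicz \cite{CLW26}, and our sweeps play the role of their central sequences. The lower bounds use full automata \cite{Yan08,CZ09}, Wagner's alternating chains \cite{Wag79}, and nested components as in the minimality proof for Zielonka-tree automata \cite{CCF21}.

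\section{Nondeterministic Automata}

A \emph{Streett condition} over a finite set $C$ of colors is a list $\beta$ of $k\ge1$ pairs $\zug{R_j,G_j}$ of subsets of $C$. A nonempty set $A\subseteq C$ is \emph{accepting} if it meets $R_j$ whenever it meets $G_j$, and \emph{rejecting} otherwise. The condition is \emph{satisfiable} if some set is accepting. A union of accepting sets is accepting. Hence the union $\core(A)$ of the accepting subsets of $A$ is empty or accepting.

A \emph{nondeterministic Streett automaton} (NSW) is $\cS=\zug{\Sigma,S,\delta,s_0,\beta}$, where $\delta:S\times\Sigma\to2^S$ and every transition has a color. Throughout, $n=|S|$. A run is accepting if the set of colors that it sees infinitely often is accepting. For $T\subseteq S$, let $L_T$ be the set of words with an accepting run from a state of $T$. Thus $L(\cS)=L_{\{s_0\}}$. We write $w[a,b)$ for $w_a\cdots w_{b-1}$.

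We consider two models.
\begin{itemize}
\item In the \emph{transition model} the coloring is arbitrary. An automaton with $k$ pairs of sets of transitions can be given the \emph{universal condition} $\beta_k$. Its $4^k$ colors say to which of the $2k$ sets a transition belongs.
\item In the \emph{state model} $C=S$, and the color of a transition is its target. This is the model of \cite{Pit07}. A B\"uchi automaton (NBW) with accepting set $\alpha$ has the single pair $\zug{\alpha,S}$.
\end{itemize}

A \emph{deterministic parity automaton} (DPW) has a total transition function and a priority on every state. It accepts when the least priority seen infinitely often is even. All our counts include the rejecting sink.

\section{Determinization of Streett Automata}

\subsection{Piterman's Construction}

A state of Piterman's automaton is a tree of subset constructions. Each node is annotated with the pairs for which it still expects visits to $R_j$, and the nodes are named by age. The priority is read off the oldest node that succeeded or was deleted in the last step. His bound pays separately for the named tree, the annotations, the subsets, and the priority.

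\subsection{From NSW to DPW}

We also keep a tree, but we treat it as a stack of conjectures. A conjecture says that a certain leaf will never become empty. When it is refuted we discard it, together with all later ones, and try the next alternative. The priority is the height of the stack, so it needs no storage. The ages and the annotations combine into one list of distinct elements of $S\times[k]$.

\begin{defi}
A \emph{shape} is an ordered binary tree, together with the order in which it was built. Each node $v$ is \emph{essential} or \emph{spare} and has a nonempty set $\lambda(v)\subseteq C$. The \emph{initial shape} is one essential node with set $C$. Its \emph{level} is $0$ if $C$ is accepting and $1$ otherwise.

A \emph{child} of a shape is obtained by splitting a leaf $v$ into an essential son and a spare son, and its level is larger by one. The spare son has set $\lambda(v)$. The essential node created last is the \emph{newest leaf}, written $N$. The permitted splits are these.
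\begin{itemize}
\item From an even level, a \emph{test}. Here $v$ is the newest leaf. The essential son is on the right, and its set is a maximal rejecting subset of $\lambda(v)$.
\item From an odd level, an \emph{opening}. Here $v$ is any leaf with $\core(\lambda(v))\neq\emptyset$. The essential son is on the left, and its set is $\core(\lambda(v))$.
\end{itemize}
The children of each shape are numbered $1,2,\ldots$ in a fixed way.
\end{defi}

We call a node accepting or rejecting when its set is. At an even level the newest leaf is accepting. Every other essential leaf, at any level, is rejecting. So an essential node and its essential son have opposite status, and the son has a strictly smaller set.

For a leaf $v$ and a color $c$, define the leaf $\move(v,c)$ as follows. Take the lowest node $u$ at or above $v$ with $c\in\lambda(u)$, and descend from $u$ through spare sons to a leaf. In particular $\move(v,c)=v$ if $c\in\lambda(v)$.

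\begin{defi}
A \emph{labeling} $x$ of a shape maps each state to a leaf or to $\bot$. We write $x[v]$ for $x^{-1}(v)$ and $\supp(x)$ for $S\setminus x[\bot]$. In the transition model every leaf \emph{admits} every state. In the state model $v$ admits the states in $\lambda(v)$. A labeling is \emph{proper} if each state of its support is admitted by its leaf. A \emph{record} is a proper labeling in which no essential leaf is empty.
\end{defi}

A labeling includes its shape. Order the leaves from left to right, with $\bot$ last. The successor of $x$ on a letter $\sigma$ is the labeling of the same shape given by
\[ (x\sigma)(t)=\min\{\move(x(s),c) : s\in\supp(x),\ s\xrightarrow{\sigma}t\text{ has color }c\}, \]
where $\min\emptyset=\bot$. It is proper, and its support is $\delta(\supp(x),\sigma)$. A finite or infinite word is \emph{safe} for a record $x$ if $xu$ is a record for each finite prefix $u$ of it.

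The \emph{projection} $\pi x$ undoes the last split and unites the two leaves. It maps records to records. We write $x|_\ell$ for the iterated projection to level $\ell$.

\begin{claim}\label{cl:basic}
\begin{enumerate}
\item[(a)] $\pi(x\sigma)=(\pi x)\sigma$.
\item[(b)] If $E$ is an essential leaf and $\move(v,c)=E$, then $v=E$ and $c\in\lambda(E)$. Hence each state of $(xu)[E]$ ends a path on $u$ that lies in $E$ at all times and has its colors in $\lambda(E)$.
\item[(c)] If $y,y'$ have the same shape and projection and $y[N]\subseteq y'[N]$, then $(y\sigma)[N]\subseteq(y'\sigma)[N]$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Projection preserves the order of leaves, so it suffices to see that it commutes with $\move$. If the node $u$ in the definition is one of the two new leaves, both computations give their father. Otherwise they find the same $u$ and descend in the same way, except possibly for a last step that $\pi$ undoes.

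(b) A descent of positive length ends in a spare leaf.

(c) Let $t\in(y\sigma)[N]$. The transitions into $t$ that move to one of the two new leaves are the same for $y$ and $y'$, and none moves further left. By (b), those that move to $N$ for $y$ also do so for $y'$. If $N$ is a left son, $t$ lands in $N$ when some of these transitions moves to $N$. If it is a right son, $t$ lands in $N$ when all of them do. Both properties pass from $y$ to $y'$.
\end{proof}

Consider a test that passes from a set $A$ to a set $B$. Some pair $j$ has $B\cap R_j=\emptyset\neq B\cap G_j$, and maximality gives $B=A\setminus R_j$. We take the least such $j$ and speak of a \emph{test of $j$}. We shall use the following fact repeatedly.
\begin{quote}
$(*)$ The set $A$ meets $R_j$. Every accepting set below the essential son of the test avoids $R_j\cup G_j$. In particular, no second test of $j$ occurs below that son.
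\end{quote}

\begin{claim}\label{cl:count}
With the condition $\beta_k$ there are fewer than $60\,n!\,(nk)!$ records, and their levels are at most $2nk$. In the state model with $n\ge2$ there are fewer than $60\,n!\,((n-1)k)!$ records, and their levels are at most $2(n-1)k$.
\end{claim}

\begin{proof}
Suppose first that $C$ is accepting, as it is for $\beta_k$. Given a record, sort the states by their leaves, breaking ties in a fixed way. The states below a node form an interval. For the $i$th test, let $j_i$ be its pair and $U_i$ the set of states below its essential son. This set is nonempty, since following essential sons leads to an essential leaf. Let $t_i$ be the last state of $U_i$.

We call the elements of $S\times[k]$ \emph{couples}. By $(*)$ the sets $U_i\times\{j_i\}$ are disjoint. They lie in a fixed set $H$ of $h$ couples. For $\beta_k$ take all $h=nk$ couples. In the state model omit one couple $(r_j,j)$ for each $j$, with $r_j\in R_j$, so that $h=(n-1)k$. (If $R_j=\emptyset$ then $j$ is never tested and any $r_j$ will do.) Thus there are at most $h$ tests, and the level is at most $2h$.

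Encode a record that has at least one test by
\begin{enumerate}
\item the list $(t_1,j_1),(t_2,j_2),\ldots$;
\item for each couple of $H$ outside the list, whether it lies in some $U_i\times\{j_i\}$;
\item the sorted order of the states;
\item the last state of $N$, if the last split is an opening.
\end{enumerate}
This determines the record. Indeed, $U_i$ is the longest interval ending at $t_i$ in which every other state $s$ has $(s,j_i)$ marked in item 2. The state $t_1$ ends the support. For $i>1$, the opening before the $i$th test splits the leaf that contains $t_i$, and cuts it just after $t_i$. Item 4 describes a final opening in the same way.

Suppose that $m$ couples of $H$ are outside the list. There are $h!/m!$ choices for item 1, $2^m$ for item 2, and $n+1$ for item 4. The states after $t_1$ do not occur in the list, and at most one state has no couple in $H$. So at most $m+1$ states follow $t_1$, which leaves at most $(m+2)(n-1)!$ choices for item 3. The total is at most
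\[ (n+1)(n-1)!\,h!\sum_{m=0}^{h}\frac{2^m(m+2)}{m!}\ \le\ 8e^2\,n!\,h!\ <\ 60\,n!\,h!. \]
The term $m=h$ is at least $2n!\ge 2^n$, so it covers the records with no test.

It remains to treat the state model with $S$ rejecting. Then some $R_j$ is empty and $j$ is never tested. We can take $H$ of size $h'=(n-1)(k-1)$, and the level is at most
\begin{equation}\label{eq:rej}
2(n-1)(k-1)+2\le 2(n-1)k .
\end{equation}
Add the size of the support to the code. This gives at most $n(n+1)\,n!\,e^2h'!$ records. The bound follows from $n(n+1)\le6(n-1)!$ and $(n-1)!\,h'!\le((n-1)k)!$.
\end{proof}

Let $z$ be a record, and consider a child of its shape that splits the leaf $v$. The \emph{lift} of $z$ to this child puts in $N$ all states of $z[v]$ that $N$ admits, and puts the rest of $z[v]$ in the spare son. It is a record if and only if $N$ is nonempty. Its newest leaf contains $y[N]$ for every record $y$ of that shape with $\pi y=z$.

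The DPW $\cD$ has the following components.
\begin{itemize}
\item Its states are the records and a sink.
\item The initial state is the record of the initial shape with support $\{s_0\}$.
\item The priority of a record is its level. The sink has priority $1$.
\item From a record $x$, the letter $\sigma$ is handled in three steps.
\begin{enumerate}
\item Compute $y=x\sigma$. If its support is empty, go to the sink.
\item Let $z$ be the first record in the sequence $y,\pi y,\pi^2y,\ldots$. If $z=y$ let $p=0$. Otherwise let $p$ be the number of the child from which $z$ was projected.
\item Go to the lift of $z$ to the first child after the $p$th for which the lift is a record. If there is no such child, go to $z$.
\end{enumerate}
\end{itemize}

Let an infinite word $w$ be safe for a record $z$, and put $z_i=z\,w[0,i)$. A child of the shape of $z$ \emph{survives} if, for some $a$, it has a record $y$ with $\pi y=z_a$ for which $w_aw_{a+1}\cdots$ is safe. The next claim is used for both the upper and the lower bounds.

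\begin{claim}\label{cl:sem}
If $w$ is safe for $z$ and no child survives, then $w\in L_{\supp(z)}$ if and only if the level of $z$ is even.
\end{claim}

\begin{proof}
Suppose that the level is odd, and that $t_0t_1\cdots$ is an accepting run from $\supp(z)$. Let $I$ be its set of recurring colors. We show that some leaf $v$ has $I\subseteq\lambda(v)$ and $z_i(t_i)=v$ for all large $i$.

This holds for the projections to the initial shape, and we add the splits one at a time. Only a split of $v$ itself matters. Its left son has set $\lambda(v)$ or $\core(\lambda(v))$, and both contain $I$. So a run that is in the left son at a late time stays there. Otherwise the run eventually stays in the right son. If that son is spare, its set contains $I$. If it is essential, its set contains $I$ too, since a late color outside it would move the run to the left son.

Now $I\subseteq\core(\lambda(v))$, so some child opens $v$. In the lift of a late $z_a$ to this child the run is in $N$, and it stays there. This child survives, a contradiction.

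Suppose next that the level is even. Let $v$ be the newest leaf and $A=\lambda(v)$. Call a path \emph{internal} if it is in $z_i[v]$ at each of its times $i$ and has its colors in $A$. By Claim~\ref{cl:basic}(b), every state of $z_i[v]$ ends an internal path from time $0$.

Fix a time $a$ and a maximal rejecting subset $B$ of $A$. In the corresponding child, put all of $z_a[v]$ in the essential son and read on. A transition that moves to the spare son is internal. It either starts in the spare son or has a color outside $B$. As the child does not survive, the essential son is empty at some time $b>a$. So every state of $z_b[v]$ ends an internal path from time $a$ that sees a color outside $B$.

Repeat this from time $b$, taking all the sets $B$ in rotation. K\"onig's lemma gives an infinite internal path whose recurring colors are contained in no $B$. This path is accepting. If $A$ has no rejecting subset, any infinite internal path will do.
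\end{proof}

\begin{thm}\label{thm:equiv}
$L(\cD)=L(\cS)$.
\end{thm}

\begin{proof}
Let $d_0d_1\cdots$ be the run of $\cD$ on $w$. The support of $d_i$ is the set of states reachable on $w[0,i)$, so we may assume that the sink is avoided. Let $\ell$ be the least recurring level, and consider times after which no smaller level occurs. The record $z$ of step 2 then has level at least $\ell-1$. If it has level $\ell-1$, the shape of $d_i|_\ell$ is replaced by a later child of the same parent. Otherwise $d_{i+1}|_\ell=(d_i|_\ell)w_i$. The first case occurs finitely often. So, from some time on, the records $x_i=d_i|_\ell$ satisfy $x_{i+1}=x_iw_i$. By Claim~\ref{cl:sem} it suffices to show that no child survives along this sequence.

Suppose that child number $m$ survives, with records $y_i$ for $i\ge a$. We may take $a$ such that $d_a$ has level $\ell$. We show that for all $i>a$ the level of $d_i$ exceeds $\ell$, and that $d_i|_{\ell+1}$ either has a child number below $m$, or has child number $m$ and a newest leaf containing $y_i[N]$.

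When step 2 stops above level $\ell$, this property is preserved by Claim~\ref{cl:basic}(c). When it stops at level $\ell$ we have $p<m$. Indeed, $p=0$ at time $a$, and later $p=m$ is excluded by Claim~\ref{cl:basic}(c). The lift of $x_{i+1}$ to child $m$ is a record whose newest leaf contains $y_{i+1}[N]$. So step 3 establishes the property. Hence level $\ell$ never recurs, a contradiction.
\end{proof}

\begin{thm}\label{thm:upper}
An NSW with $n$ states and $k$ pairs has an equivalent DPW with at most $60\,n!\,(nk)!$ states and $2nk+1$ priorities. In the state model, for $n\ge2$, it has one with at most $60\,n!\,((n-1)k)!$ states and $2(n-1)k+1$ priorities.\qed
\end{thm}

\section{Optimality of the Construction}

\subsection{From Records to States}

Fix $S$, a satisfiable condition $\beta$, and one of the two models. We define an automaton $\cW$ with states $S$ and an arbitrary initial state. A letter gives each state at most one incoming transition, by naming its source and, in the transition model, its color. All such letters belong to the alphabet.

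For each state $s$ there is a word whose only run starts in $s$ and is accepting. So the languages $L_T$ of $\cW$ are pairwise different.

A \emph{transversal} of a record consists of one state from each essential leaf. A record is \emph{bare} if its support is a transversal. From any record, one letter leads to any bare record of the same shape. A record is \emph{central} if it has the form $xu$ with $x$ bare. Thus a central record can be reached from every record of its shape.

For an essential leaf $E$ of a shape, let $\mu(E)$ be the set of colors available to it. In the transition model this is $\lambda(E)$. In the state model it is the set of states that occupy $E$ in some record of the shape.

\begin{defi}
A nonempty set $\cT$ of shapes, closed under parents, is \emph{good} if each of its shapes has a record and satisfies the following.
\begin{enumerate}
\item[(G1)] For no essential leaf $E$ is $\mu(E)$ contained in a subset of $\lambda(E)$ whose status is opposite to that of $\lambda(E)$.
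\item[(G2)] If $N$ is rejecting, then $\mu(N)=\lambda(N)$.
\item[(G3)] If the shape is not initial, one of its records has a central projection.
\end{enumerate}
A record $y$ of a noninitial shape \emph{can land} if there are a record $\tilde y$ of the same shape and a letter $\sigma$ with $\pi(\tilde y\sigma)=\pi y$ and $(\tilde y\sigma)[N]=\emptyset$.
\end{defi}

Note that (G1) and (G2) hold when $\mu=\lambda$ on all essential leaves.

Let $K$ be a transversal of a record $y$. By passing through suitable bare records we get a nonempty word, safe for $y$, with exactly one path from each state of $K$ and no other paths. The path from the leaf $E$ stays in $E$ and sees all colors of $\mu(E)$. We call such a word a \emph{sweep} from $y$ and $K$.

\begin{claim}\label{cl:sweep}
Let $u$ be a sweep from $y$ and $K$, where the shape of $y$ belongs to a good set. Let $s$ be the state of $K$ in $y[N]$.
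\begin{enumerate}
\item[(a)] The word $u$ is safe for no record $y'$ with $\pi y'=y$.
\item[(b)] If $u$ is safe for a record $y'$ with $\pi y'=\pi y$, then $y'$ has the shape of $y$, $s\in y'[N]$, and $y'u=yu$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $u$ is safe for $y'$, and let $N'$ be the newest leaf of $y'$. By Claim~\ref{cl:basic}(b), some $s'\in K\cap y'[N']$ has $\mu(E)\subseteq\lambda(N')$, where $E=y(s')$.

In case (a), $N'$ is the essential son of $E$, contrary to (G1). In case (b) the same contradiction arises unless $E=N$. So $s'=s$, and the two shapes split the same leaf. A leaf can be opened in only one way. For a test, (G2) gives $\lambda(N)\subseteq\lambda(N')$, and maximality gives equality. Thus the shapes agree. Finally $y$ and $y'$ agree on $K$, so $y'u=yu$.
\end{proof}

\begin{claim}\label{cl:lower}
Let $\cT$ be good and let $\cP$ be a DPW equivalent to $\cW$.
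\begin{enumerate}
\item[(a)] $\cP$ has at least as many priorities as $\cT$ has levels.
\item[(b)] For each $\ell$, $\cP$ has at least as many states as there are central records of level $\ell$ with shape in $\cT$.
\item[(c)] Suppose that all records are central and have their shape in $\cT$, and that all records of noninitial shapes can land. Then $\cP$ has at least as many states as $\cD$.
\end{enumerate}
\end{claim}

\begin{proof}
For $\tau\in\cT$ form a graph $\Gamma_\tau$. Its vertices are the pairs $(x,p)$, where $x$ is a record of shape $\tau$ and $p$ is a state from which $\cP$ accepts exactly $L_{\supp(x)}$. Each letter $\sigma$ that is safe for $x$ gives an edge to $(x\sigma,p\sigma)$.

We choose a bottom strongly connected component $X_\tau$ of each graph, parents first. For the initial shape the choice is free. If $\tau'$ is a child of $\tau$, the vertices $(y,p)$ of $\Gamma_{\tau'}$ with $(\pi y,p)\in X_\tau$ form a set closed under edges. This set is nonempty by (G3), because a bottom component contains a vertex for every central record. We choose $X_{\tau'}$ inside it.

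Let $\kappa_\tau$ be the least priority of a state of $\cP$ that occurs in $X_\tau$. A \emph{tour} at a vertex of $X_\tau$ is the label of a closed walk that starts with a sweep and visits all of $X_\tau$.

(a) Let $u$ be a tour at $(x,p)$. By Claim~\ref{cl:sweep}(a), no child survives when $u^\omega$ is read from $x$. By Claim~\ref{cl:sem}, $\kappa_\tau$ has the parity of the level of $\tau$. The components are nested, so $\kappa$ increases strictly from parent to child.

(b) It suffices to prove the following.
\begin{quote}
$(\dagger)$ If $(y,p)\in X_\tau$ and $(y',p)\in X_{\tau'}$, and $\tau,\tau'$ have the same level, then $y=y'$.
\end{quote}
We use induction on the level. For the initial shape, $p$ determines the support and hence the record. At a later level, induction gives $\pi y=\pi y'=z$. Suppose that $y\neq y'$. After exchanging them if necessary, there is $s\in y[N]$ such that $\tau\ne\tau'$ or $s\notin y'[N]$. Let $u$ be a tour at $(y,p)$ whose transversal contains $s$, and let $u'$ be a tour at $(y',p)$.

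The word $(u'u)^\omega$ is safe for $z$. By Claim~\ref{cl:sweep}(b), a surviving record would equal $y'$ after a full copy of $u'$, and $u$ is not safe for $y'$. So no child survives, and the word is in $L_{\supp(z)}$ exactly when the level of $z$ is even. But the run from $p$ has least recurring priority $\min(\kappa_\tau,\kappa_{\tau'})$, which has the other parity. This proves $(\dagger)$.

(c) Let $z$ be a record of shape $\tau$. Call $(z,p)\in X_\tau$ \emph{covered} if the component of some child contains a vertex $(y,p)$ with $\pi y=z$. We show that some $(z,p_z)\in X_\tau$ is not covered.

Otherwise we build a word in rounds. A round starts at some $(z,p)\in X_\tau$, covered by $(y,p)\in X_{\tau'}$. It reads a tour at $(y,p)$, then a word that leads from $y$ to $\tilde y$, and then the landing letter. This ends at a vertex $(z,p')\in X_\tau$, where the next round starts. By Claim~\ref{cl:sweep}(b), no child survives a round. So the infinite word is in $L_{\supp(z)}$ exactly when the level of $z$ is even. But the least priority of a round, leaving its last state to the next round, is $\kappa_{\tau'}$. All these numbers have the other parity, a contradiction.

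The map $z\mapsto p_z$ is injective. Indeed, let $p_z=p_x$, where $z$ has level $\ell$ and $x$ has level at least $\ell$. By nesting and $(\dagger)$ we get $x|_\ell=z$. If $x\ne z$, then $(x|_{\ell+1},p_z)$ covers $(z,p_z)$, which is impossible. Finally, $\cP$ has a state with empty language, and this state is no $p_z$.
\end{proof}

\subsection{The Exact Bound}

\begin{claim}\label{cl:feed}
For every leaf $v$ there are an essential leaf $E$ and a color $c$ with $\move(E,c)=v$.
\end{claim}

\begin{proof}
If $v$ is essential, take $E=v$ and $c\in\lambda(v)$. Otherwise let $u$ be the lowest essential node above $v$, and $u'$ its essential son. Take $c\in\lambda(u)\setminus\lambda(u')$ and an essential leaf $E$ at or below $u'$.
\end{proof}

We say that $(E,c)$ \emph{feeds} $v$.

\begin{thm}\label{thm:exact}
Let $\beta$ be a satisfiable Streett condition and let $n\ge1$. In the transition model, no DPW equivalent to $\cW$ has fewer states or fewer priorities than $\cD$. So the worst-case cost of determinizing $n$-state automata with condition $\beta$ is exactly one more than the number of records.
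\end{thm}

\begin{proof}
Let $x$ be a record and $y$ any labeling of the same shape. For each $t\in\supp(y)$, take $(E,c)$ that feeds $y(t)$, and give $t$ a transition of color $c$ from a state of $x[E]$. This letter leads from $x$ to $y$. Hence all records are central, and those of noninitial shapes can land. As $\mu=\lambda$, the shapes that have records form a good set, and Claim~\ref{cl:lower} applies. The sink adds a priority to $\cD$ only if $0$ is the only level, and two priorities are always needed.
\end{proof}

To evaluate this bound we describe a family of bare records, which we use again in Section~\ref{sec:state}. Let $C$ be accepting. A \emph{schedule} is a list of distinct couples together with a state $s^*$ that occurs in it. We build a shape in which each state met so far owns one essential leaf. The first state of the list owns the root, and the first couple tests its pair there. Each later couple $(s,j)$ is handled in two steps.
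\begin{enumerate}
\item If $s$ owns a leaf, open it. Otherwise open a spare leaf whose set is $C$.
\item Test $j$ at the new leaf.
\end{enumerate}
After each split, $s$ owns the new essential leaf. At the end we open the leaf of $s^*$, which passes to its essential son, and put each state in the leaf that it owns. In all our uses the required splits exist and the labeling is proper.

A list of $m$ couples gives level $2m$. After $i$ states have been met and tested, there are $i$ spare leaves with set $C$. So a schedule in which $p$ states occur gives $(p-1)!$ bare records. Each of them determines the schedule, since exactly one state lies below the essential son of each test.

The exact count uses the power series
\[ F_0=e^\xi+\varepsilon(e^{2\xi}-e^\xi),\qquad
F_d=\Bigl(\frac1{F_0}-d\int_0^\theta(F_{d-1}-1)\,\mathrm{d}\theta\Bigr)^{-1}\quad(d\ge1). \]

\begin{thm}\label{thm:pnk}
In the transition model, determinizing automata with $n$ states and $k$ pairs takes, in the worst case, exactly $2nk+1$ priorities and exactly
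\[ P(n,k)=2^n+n!\int_0^\infty e^{-\theta}\,
\bigl([\xi^n\varepsilon^0]+[\xi^n\varepsilon^1]\bigr)\Bigl(e^\xi\log\frac{F_k}{F_0}\Bigr)\mathrm{d}\theta \]
states. Moreover, $n!\,(nk)!\le P(n,k)\le60\,n!\,(nk)!$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:exact} to $\beta_k$. For $I\subseteq[k]$, let $A_I$ be the set of colors outside $R_i\cup G_i$ for all $i\in I$. It is accepting. Its maximal rejecting subsets are the sets $A_I\setminus R_j$ with $j\notin I$, and their cores are $A_{I\cup\{j\}}$. So every ordering of $S\times[k]$, with any $s^*$, is a schedule that can be carried out. This gives $n!\,(nk)!$ records of level $2nk$. The upper bounds are in Claim~\ref{cl:count}.

For the formula, say that a leaf has rank $k-|I|$ if the core of its set is $A_I$. Call an opening followed by a test a \emph{round}. Count the ways to develop a leaf of rank $d$ by a series that is exponential in $\xi$, which marks states, and in $\theta$, which marks rounds. Let $\varepsilon$ mark a final opening.

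Without rounds the series is $F_0$. The first round produces, in $d$ ways, two spare leaves of rank $d$ and a nonempty leaf of rank $d-1$. The later rounds of the three subtrees are interleaved freely. So the series satisfy $\partial_\theta F_d=d\,F_d^2(F_{d-1}-1)$, whose solution is the one displayed above. The root is tested without an opening, which gives $k\,F_k(F_{k-1}-1)=\partial_\theta\log F_k$.

The factor $e^\xi$ accounts for $\bot$, and at most one final opening is allowed. The integral sends each $\theta^m/m!$ to $1$. The term $2^n$ counts level $0$ and the sink.
\end{proof}

\section{Automata with Acceptance on States}\label{sec:state}

In the state model a path can see a color only by occupying the corresponding state. Paths of different essential leaves compete for these states, so the hypotheses of Claim~\ref{cl:lower} need more care.

\subsection{From NBW to DPW}

Let $\Delta(m,c)=\sum_i(-1)^i\binom mi(m+c-i)^{n-1}$. This is the number of maps from $n-1$ elements to $m+c$ targets that cover $m$ prescribed targets. Put
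\[ b(n)=1+\sum_{m=0}^{n-1}m!\,\bigl((m+2)\Delta(m,m+3)-(m+1)\Delta(m,m+1)\bigr). \]
For $n=2,3,4,5$ this is $7,39,379,6255$, whereas $2n^nn!$ is $16,324,12288,750000$.

\begin{thm}\label{thm:buchi}
For $n\ge2$, determinizing NBW with $n$ states takes, in the worst case, exactly $b(n)$ states and $2n-1$ priorities. Moreover, $b(n)\sim3e^{3/2}(n-1)!^2$.
\end{thm}

\begin{proof}
The case $\alpha=\emptyset$ is trivial, and enlarging a nonempty $\alpha$ only removes records. So let $\alpha=\{q\}$. A rejecting leaf has set $S\setminus\{q\}$, is essential, and cannot be opened. All other leaves have set $S$.

There are $m!$ shapes of level $2m$. Each has $m$ spare leaves, $m$ rejecting leaves, and $N$. It has $(m+2)\Delta(m,m+2)-(m+1)\Delta(m,m+1)$ records. Its only child has $(m+2)\Delta(m+1,m+2)$ records. Since $\Delta(m,m+2)+\Delta(m+1,m+2)=\Delta(m,m+3)$, the automaton $\cD$ has $b(n)$ states. Its levels are $0,\ldots,2n-2$.

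For the lower bound we check the hypotheses of Claim~\ref{cl:lower}(c). Permuting $S\setminus\{q\}$ shows that $\mu=\lambda$ on rejecting leaves. If $N$ is accepting then $q\in\mu(N)$. This gives (G1) and (G2).

Every record $y$ is central, which also gives (G3). To see this, start from its restriction to a transversal $K$ and add the other states $t$ of its support one at a time. In the letters below, a state that is not mentioned is its own predecessor and so keeps its leaf. Let $(E,c)$ feed $y(t)$. Make the state of $K$ in $E$ the predecessor of $t$. This puts $t$ in $y(t)$, unless $y(t)$ is spare and $t\ne q$. In that case $c=q$, and we read twice the letter that exchanges $t$ and $q$. The path from $t$ sees $q$ and moves to $y(t)$. The label of $q$ is $\bot$ or a leaf with set $S$, so it returns unchanged.

Every record $y$ of a noninitial shape can land. Let $\bar y$ result from moving $y[N]$ to the spare brother of $N$. Consider $N$ and the leaves that $S\setminus\{q\}$ occupies in $\bar y$. These are at most $n$ leaves, they include all essential ones, and at most $n-1$ of them are rejecting. So some record $\tilde y$ occupies them all. Give each $t\ne q$ in $\supp(\bar y)$ a predecessor in $\tilde y[\bar y(t)]$. If $q\in\supp(\bar y)$, its leaf is spare, and we give $q$ a predecessor in the leaf that feeds it. This letter leads from $\tilde y$ to $\bar y$.

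For the estimate put $r=n-1$ and $m=r-j$. Since $\Delta(m,c)=r!\,[\xi^r]e^{c\xi}(e^\xi-1)^m$, the $m$th term of $b(n)$, divided by $r!^2$, is
\[ \frac{m!\,r^j}{r!}\,[\xi^j]\Phi,\qquad
\Phi=\bigl(1+(m+2)(e^{2\xi/r}-1)\bigr)\,e^{(m+1)\xi/r}\Bigl(\frac{e^{\xi/r}-1}{\xi/r}\Bigr)^m. \]
For fixed $j$ the first factor tends to $1$, and $\Phi$ tends coefficientwise to $(1+2\xi)e^{3\xi/2}$. The first factor is always at most $e^j$. The coefficients of $\Phi$ are nonnegative and $\Phi(3)$ is bounded uniformly, so the term is $O((e/3)^j)$. By dominated convergence the sum tends to $3e^{3/2}$.
\end{proof}

\subsection{From NSW to DPW: States}

In the next two lower bounds $S$ consists of $2k$ \emph{special} states $r_j,g_j$ and a nonempty set $Z$ of \emph{neutral} states. We set $R_j=\{r_j\}$. The set $\cT$ consists of the shapes met while carrying out certain schedules.

For such shapes, (G3) holds provided that $\mu(N)=S$ whenever a spare leaf has just been opened. Indeed, if the split leaf is essential, a bare record projects to a bare record. If it is spare, let $(E,c)$ feed it and take a bare record with $c$ in $N$. Its projection is reached from a bare record in one letter.

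\begin{thm}\label{thm:states}
For $n>3k$ there is an NSW with $n$ states and $k$ pairs, in the state model, for which every equivalent DPW has at least
\[ \frac{n!\,((n-1)k)!}{3\,(3k)^{2k}} \]
states. So for every fixed $k$ the worst-case cost is $\Theta\bigl(n!\,((n-1)k)!\bigr)$.
\end{thm}

\begin{proof}
Let $G_j=\{g_j\}$. A test of $j$ removes $r_j$ from a set, and opening its essential son removes $g_j$.

Suppose that $k\ge2$. Choose distinct $t_1,\ldots,t_k\in Z$ and any $s^*\in Z$. List all couples except the $(r_j,j)$ and the $(t_j,j)$, in any order in which $(g_j,j)$ is the last couple of $g_j$ for each $j$. Let $\Lambda_s$ be the set of the leaf that $s$ owns at the end. Every $\Lambda_s$ contains $Z\cup\{s\}$. Both $\Lambda_{r_j}$ and $\Lambda_{t_j}$ contain $\{r_j,g_j\}$.

For all $s,c\in S$ there is a permutation $f$ of $S$ with $f(s)=c$ and $f(s')\in\Lambda_{s'}$ for $s'\ne s$. Indeed, any two of $r_j,t_j,g_j$ can be sent onto $\{r_j,g_j\}$. So we can cover the special states other than $c$ without using $s$, and the remaining targets are neutral. The sets of earlier leaves of $s'$ contain $\Lambda_{s'}$. Hence $\mu=\lambda$ in all shapes met on the way, and these shapes form a good set.

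By Claim~\ref{cl:lower}(b), the number of states is at least
\[ \frac{(n-2k)!}{(n-3k)!}\cdot(n-2k)\cdot\frac{((n-2)k)!}{k^k}\cdot(n-1)!. \]
The first factor is at least $((n-2k)/e)^k\ge(n/9)^k$, and the second is at least $n/3$. The bound follows from $((n-1)k)!\le(nk)^k((n-2)k)!$.

For $k=1$, list the couples $(s,1)$ with $s\ne r_1$ in any order, and take $s^*\in Z$. As $|Z|\ge2$, we again have $\mu=\lambda$ throughout. We get $(n-1)!\,(n-2)!\,(n-2)$ bare records. One letter adds $r_1$ to any of the $n-1$ spare leaves with set $S$. This gives $(n-2)(n-1)!^2$ central records of one level, which is enough.
\end{proof}

\subsection{From NSW to DPW: Priorities}

For one pair, Theorems~\ref{thm:upper} and~\ref{thm:buchi} show that the worst case is $2n-1$ priorities. With more pairs, the highest levels of $\cD$ can be merged. For the rest of the section let $2\le k<n/2$ and $M=nk-\lceil3k/2\rceil$.

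\begin{claim}\label{cl:cap}
In the state model, the least recurring priority of a rejecting run of $\cD$ is below $2M$.
\end{claim}

\begin{proof}
This is clear for the sink. If $S$ is rejecting it follows from \eqref{eq:rej}, since $(n-1)(k-1)+1\le M$. Otherwise let the priority be $2m-1$. The proof of Theorem~\ref{thm:equiv} gives records $x_i$ with $m$ tests, such that $x_{i+1}=x_iw_i$ for all large $i$. Fix one of these records and a transversal $K$ of it.

Say that $s$ \emph{holds} $j$ if $s\in K$ and $s$ lies below the essential son of a test of $j$. The pairs held by $s$ are ordered by the positions of these tests, from the root down. Let $e_j$ be the number of states that do not hold $j$. No state of $R_j$ holds $j$, so $e_j\ge1$ by $(*)$. There are at most $n-e_j$ tests of $j$. It therefore suffices to prove $\sum_je_j\ge3k/2$.

Let $J=\{j:e_j=1\}$. Then
\begin{equation}\label{eq:first}
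\textstyle\sum_je_j\ge2k-|J|,
\end{equation}
so we may assume $|J|\ge2$. For $j\in J$ the set $R_j$ is a singleton $\{r_j\}$, and all other states hold $j$. Any two pairs of $J$ are held by a common state, so by $(*)$ the states $r_j$ are distinct. It follows that $K=S$.

There are thus $n$ essential leaves, and each contains exactly one state at every late time. For $j\in J$, only one of them admits $r_j$. By Claim~\ref{cl:basic}(b), some run of $\cS$ on $w$ ends in $r_j^\omega$. This run is rejecting, so $r_j\in G_{\phi(j)}$ for some $\phi(j)\ne j$. By $(*)$, no state holds $\phi(j)$ before $j$.

Choose $g_j\in G_j\setminus R_j$, which exists because $j$ is tested. The state $g_j$ holds $j$, and by $(*)$ it holds nothing after $j$. So the states $g_j$ with $j\in J$ are distinct, and $g_j$ does not hold $\phi(j)$.

Let $J_i=\phi^{-1}(i)$. We claim that $e_i>|J_i|$ for every $i$. This is clear if $R_i$ contains a state other than the $g_j$ with $j\in J_i$. Otherwise $R_i\subseteq\bigcup_{j\in J_i}G_j$. A state that holds $i$ and all of $J_i$ would hold $i$ after them, contrary to $(*)$. So only the states $r_j$ with $j\in J_i$ can hold $i$, and $e_i\ge n-|J_i|>|J_i|$.

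Summing over $i$ gives $\sum_ie_i\ge k+|J|$. Averaging this with \eqref{eq:first} completes the proof.
\end{proof}

\begin{thm}\label{thm:index}
For $2\le k<n/2$, determinizing NSW with $n$ states and $k$ pairs in the state model takes, in the worst case, exactly $2nk-2\lceil3k/2\rceil+1$ priorities. This number can be achieved together with the bound on states in Theorem~\ref{thm:upper}.
\end{thm}

\begin{proof}
By Claim~\ref{cl:cap}, replacing each priority of $\cD$ above $2M$ by $2M$ preserves the language.

For the lower bound, group the pairs into \emph{blocks} $\{j,j+1\}$ with $j$ odd. In a block let $G_j=\{g_j\}$ and $G_{j+1}=\{g_{j+1},r_j\}$. If $k$ is odd, let $G_k=\{g_k\}$ and fix $t\in Z$.

We use one schedule, with $s^*\in Z$. It treats the states one after another, special states first. A state tests all pairs in increasing order, with the following exceptions.
\begin{itemize}
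\item A special state of the block $\{j,j+1\}$ first tests the pairs outside its block, in increasing order. After that, $r_j$ tests only $j+1$; each of $g_j$ and $r_{j+1}$ tests only $j$; and $g_{j+1}$ tests $j$ and then $j+1$.
\item If $k$ is odd, $r_k$ and $t$ omit the pair $k$.
\end{itemize}
Each test of $i$ is applied to a set that contains $r_i$ and $g_i$, so it is permitted. The list has $M$ couples and reaches level $2M$. The set of every leaf owned by $s$ contains $Z\cup\{s\}$. So each shape on the way has a bare record in which the owners occupy their leaves. We find $\mu$ by modifying this record.

While the special states are treated, a neutral state is unused. It can replace any state $c$ in the record, which frees $c$ for another leaf. So $\mu=\lambda$ in these shapes. Later, a leaf with a neutral owner has $\mu=\lambda$, because that owner can be exchanged with any state that the leaf admits. In particular $\mu(N)=\lambda(N)$ always, which gives (G2) and (G3).

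It remains to check (G1), in the later shapes, for the final leaf $E$ of a special state. If that state tested $i$ last, it suffices that $\mu(E)$ meets $G_i$. For the states $g_i$, and for $r_j$ in a block $\{j,j+1\}$, the owner itself lies in the required set. The state $r_{j+1}$ can be exchanged with $g_j$. For odd $k$, put $g_{k-1}$ in the leaf of $r_k$, put $t$ in the leaf of $g_{k-1}$, and put $r_k$ in the leaf of $t$ if that leaf exists.

So the shapes form a good set with $2M+1$ levels, and Claim~\ref{cl:lower}(a) applies.
\end{proof}

\section{Conclusions and Future Work}

One construction gives the exact worst-case cost of determinization into parity automata for every satisfiable Streett condition on transitions, and for B\"uchi automata with accepting states. For Streett automata with acceptance on states, it lowers the bound to $60\,n!\,((n-1)k)!$. It also answers Piterman's question about priorities for B\"uchi automata, and for Streett automata with $k<n/2$.

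In the state model we have not found the exact number of states for Streett automata. For $n>3k$ our bounds differ by a factor $O((3k)^{2k})$, and for larger $k$ we claim no optimality. When $k$ is much larger than $n$, the bounds of \cite{CZ12,TWD20} that depend on $n$ alone are smaller than our estimate. Our lower bounds also use alphabets that grow with $n$. It would be interesting to know the exact costs over a fixed alphabet.

\end{document}
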